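\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{One construction for the W[1]-hardness of three geometric problems in unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulos, Knauer, and Rote proved that three problems are W[1]-hard in the
dimension $d$, and need time $N^{\Omega(d)}$ under the Exponential Time Hypothesis:
\begin{itemize}
\item[i)] enclosing $N$ points of $\R^d$ in a cylinder of smallest radius,
\item[ii)] separating two sets of $N$ points in $\R^d$ by two hyperplanes,
\item[iii)] satisfying as many as possible of $N$ linear inequalities in $d$ variables.
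\end{itemize}
They gave three separate constructions, of which the third is by far the easiest.
We show that the third also yields the first two results. The proof is short
and self-contained. It uses no trigonometry, and it produces rational instances
directly.
\end{abstract}

\section{Introduction}

Many geometric problems on $N$ objects in $\R^d$ can be solved in time $N^{O(d)}$ by
exhaustive search. One would like to replace this by $g(d)N^{O(1)}$ for some
computable function~$g$. A proof of W[1]-hardness with respect to $d$ rules this out,
unless $\mathrm{FPT}=\mathrm{W[1]}$. Giannopoulos, Knauer, and Rote~\cite{GKR09} gave
such proofs for the minimum enclosing cylinder, for separation by two hyperplanes,
and for the maximum-size feasible subsystem. This paper gives a simpler proof of
their result.

\paragraph{Results.}
The three decision problems are these:
\begin{itemize}
\item[i)] Does some line meet each of $N$ given closed unit balls in $\R^d$?
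Equivalently, do the centers fit into a cylinder of radius $1$?
\item[ii)] Can two given sets in $\R^d$, of $N$ points each, be separated by two
hyperplanes?
\item[iii)] Can at least $l$ of $N$ given linear inequalities in $d$ variables be
satisfied together?
\end{itemize}
We prove that each problem is W[1]-hard with respect to $d$, and that none can be
solved in time $g(d)N^{o(d)}$ under the Exponential Time Hypothesis
(ETH)~\cite{IP01}. We also obtain the side results of~\cite{GKR09}: problem~(ii) is
hard for all the notions of separation considered there, strict or weak, and
problem~(iii) for equations is W[1]-hard with respect to $l$ and $d$ together.

The simplification concerns (i) and (ii). Both instances come from one set of integer
points in $\R^{k+1}$, where $k$ is the size of the clique that is sought, by scaling
each point towards the origin. This replaces two constructions from regular polygons,
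the trigonometric case analysis for the first, and the tangency argument for the
second. It also removes the need to round those constructions, a step whose details
are omitted in~\cite{GKR09}. In return we use more objects: $O(k^6n^4)$ for a graph
with $n$ vertices, instead of $O(k^2n^2)$. For~(iii) we keep the reduction
of~\cite{GKR09}, which here costs only a few more lines.

\paragraph{Related work.}
Megiddo proved that (i) and (ii) are NP-hard when $d$ is part of the
input~\cite{Meg90,Meg88}. The W[1]-hardness proofs for these two problems
in~\cite{GKR09} follow a method of Cabello et al.~\cite{CGKMR11}, which places regular
polygons in $k$ orthogonal planes of $\R^{2k}$. The result for~(i) also appears
in~\cite{GKRW13}. Knauer, K\"onig, and Werner~\cite{KKW13} use a construction of the
same type for norm maximization and carry out the rounding in full. Froese and
Hertrich~\cite{FH23} build on the reduction for~(ii) to prove hardness of training
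neural networks.

Several of our ingredients are known. From~\cite{GKR09} we take the encoding of a
clique by the forms $x_i$ and $x_i+nx_j$, used there only for~(iii), and the use of
central symmetry in (i) and~(ii). Chin, Cai, and Neumann~\cite{CCN18} used this
encoding with an error tolerance to prove hardness of robust fitting, so
Lemma~\ref{lem:lists} should not be regarded as new. Our intermediate problem is the
furthest hyperplane problem of Karnin et al.~\cite{KLLSW11}, who showed that it is
NP-hard to approximate within some constant factor. What we add is the point set of
Section~\ref{sec:slab} and the two ways of scaling it. For finer lower bounds on
linear classification, a close relative of~(iii), under other hypotheses, see
Munteanu, Omlor, and Phillips~\cite{MOP26}.

\section{Preliminaries}

\subsection{Methodology}\label{sec:method}

We reduce from the problem of deciding whether a graph with $n$ vertices has a clique
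of size $k$, where $2\le k\le n$. The only results that we use without proof are two
standard facts about this problem. It is W[1]-hard with respect to $k$~\cite{DF95},
and under ETH it cannot be solved in time $g(k)n^{o(k)}$ for any computable
function~$g$~\cite{CHKX06}. Our reductions run in time $n^{O(1)}$ and have
$d\in\{k,k+1\}$. Each of them therefore gives both W[1]-hardness and the lower bound
under ETH.

The idea is as follows. A clique is a point at which certain linear forms take values
from prescribed lists. Instead of demanding the right values, we forbid the wrong
ones, on a fine grid. In homogeneous coordinates, a vector $y$ stays away from a
forbidden value when $|p\cdot y|$ is large for a suitable point $p$. Both geometric
problems can express this condition. In~(i) it says that the line with direction $y$
meets a ball around $p$. In~(ii) it says that $p$ lies outside a slab with normal~$y$.

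\paragraph{Model of computation.}
We work with Turing machines. All numbers in our instances are fractions whose
numerators and denominators are bounded by a polynomial in~$n$.

\subsection{Notation}

Throughout, $G$ is a simple undirected graph with vertex set $[n]=\{1,\dots,n\}$ and
edge set~$E$. The coordinates of $\R^{k+1}$ are numbered from $0$ to $k$, and
$e_0,\dots,e_k$ is the standard basis. We write $\norm{p}$ for the Euclidean norm,
$\norm{p}_1=\sum_i|p_i|$, and $\R p$ for the line through the origin and $p\neq0$.
A linear form on $\R^k$ is identified with its vector of coefficients.

\section{Widest empty slab (or furthest hyperplane)}\label{sec:slab}

We construct a set $P=-P$ in $\Z^{k+1}$ that leaves a wide slab around the origin
empty exactly when $G$ has a $k$-clique.

Let $F$ consist of the following $k+\binom k2$ linear forms $f$ on $\R^k$, each with a
list $A_f$ of positive integers:
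\begin{align*}
f(x)&=x_i, & A_f&=[n] && (1\le i\le k),\\
f(x)&=x_i+nx_j, & A_f&=\{\,u+nv \mid u,v\in[n],\ uv\in E\,\} && (1\le i<j\le k).
\end{align*}

\begin{lemma}\label{lem:lists}
\textup{(a)} If $G$ has a $k$-clique, then some $x\in[n]^k$ satisfies $f(x)\in A_f$ for
all $f\in F$.

\textup{(b)} Let $x\in\R^k$. If for every $f\in F$ there is an $a\in A_f$ with
$|f(x)-a|<\frac1{n+2}$, then $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
(a) Let $x_1,\dots,x_k$ be the vertices of the clique.

(b) Choose $u_i\in[n]$ with $|x_i-u_i|<\frac1{n+2}$. For $i<j$, the hypothesis for
$x_i+nx_j$ and the triangle inequality give an edge $uv$ with
\[
|(u_i+nu_j)-(u+nv)|<\frac{1+n+1}{n+2}=1 .
\]
So the two integers are equal. Reducing modulo $n$ gives $u_i=u$, and then $u_j=v$.
Hence $u_1,\dots,u_k$ are pairwise adjacent, and in particular distinct.
\end{proof}

\subsection{Constraint points}

Put $m=2kn$, so that $m\ge n+2$. Call an integer $t$ \emph{forbidden} for $f\in F$ if
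\[
|t|\le m^4 \qquad\text{and}\qquad |t-m^2a|\ge m \quad\text{for all } a\in A_f .
\]
For any integer $t$ let $p_{f,t}=(-t,\,m^2f)\in\Z^{k+1}$. Then
\begin{equation}\label{eq:product}
p_{f,t}\cdot(1,x)=m^2f(x)-t \qquad\text{for all } x\in\R^k .
\end{equation}
Our point set is
\[
P=\{\pm me_0\}\ \cup\ \{\,\pm p_{f,t}\mid f\in F,\ t \text{ is forbidden for } f\,\}.
\]
It has $O(k^2m^4)$ points and can be listed in polynomial time.

\begin{lemma}\label{lem:slab}
\textup{(a)} If $G$ has a $k$-clique, then some unit vector $y$ satisfies
$|p\cdot y|\ge2$ for all $p\in P$.

\textup{(b)} If some $y\in[-1,1]^{k+1}$ satisfies $|p\cdot y|\ge1$ for all $p\in P$,
then $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
(a) Take $x$ from Lemma~\ref{lem:lists}(a). Then $|p\cdot(1,x)|\ge m$ for all
$p\in P$: this is clear for $\pm me_0$, and follows from~\eqref{eq:product} for the
other points. Since $\norm{(1,x)}\le\sqrt{1+kn^2}\le m/2$, we can take
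$y=(1,x)/\norm{(1,x)}$.

(b) The point $me_0$ gives $|y_0|\ge 1/m$. Thus $y=y_0(1,x)$ for some
$x\in[-m,m]^k$. Fix $f\in F$, and let $t$ be an integer nearest to $m^2f(x)$. As
$|f(x)|\le(n+1)m\le m^2$, we have $|t|\le m^4$. By~\eqref{eq:product},
\[
|p_{f,t}\cdot y|=|y_0|\,|m^2f(x)-t|\le\tfrac12 ,
\]
so $p_{f,t}\notin P$, and $t$ is not forbidden for $f$. Therefore $|t-m^2a|\le m-1$ for
some $a\in A_f$, and
\[
|f(x)-a|\le\frac{\frac12+(m-1)}{m^2}<\frac1m\le\frac1{n+2}.
\]
Now apply Lemma~\ref{lem:lists}(b).
\end{proof}

\section{Minimum enclosing cylinder}\label{sec:cylinder}

We put a ball around each point of $P$ that just misses the origin, and then scale it
about the origin to unit radius. The scaling does not change which lines through the
origin meet the ball.

For each $p\in P$ choose a rational number $r_p=r_{-p}>0$ with
\begin{equation}\label{eq:radius}
1\le\norm p^2-r_p^2\le4 .
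\end{equation}
Explicitly, let $s=\norm p_1$, and let $r_p$ be the largest integer multiple of $1/s$
whose square is at most $\norm p^2-1$. Then $1\le r_p\le s$, and
$\norm p^2-1<(r_p+1/s)^2\le r_p^2+3$, as required.

\paragraph{Reduction.}
Let $B_p$ be the unit ball with center $p/r_p$, and let $\BB=\{B_p\mid p\in P\}$. For a
unit vector $y$, the squared distance from $p/r_p$ to the line $\R y$ is
$(\norm p^2-(p\cdot y)^2)/r_p^2$. Hence
\begin{equation}\label{eq:stab}
\R y \text{ meets } B_p \quad\Longleftrightarrow\quad (p\cdot y)^2\ge\norm p^2-r_p^2 .
\end{equation}

\begin{lemma}
Some line meets all balls of $\BB$ if and only if $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
If $G$ has a $k$-clique, take $y$ from Lemma~\ref{lem:slab}(a). By \eqref{eq:radius}
and~\eqref{eq:stab}, the line $\R y$ meets every ball.

Conversely, let the line $z+\R y$ meet every ball, where $\norm y=1$. Since
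$B_{-p}=-B_p$, so does the line $-z+\R y$. Balls are convex, so the line $\R y$ halfway
between these two meets every ball as well. By \eqref{eq:radius}
and~\eqref{eq:stab}, $|p\cdot y|\ge1$ for all $p\in P$, and Lemma~\ref{lem:slab}(b)
gives a $k$-clique.
\end{proof}

Together with Section~\ref{sec:method}, this proves the first result.

\begin{theorem}
It is \textup{W[1]}-hard with respect to $d$ to decide whether one line meets $N$ given
unit balls in $\R^d$. Under ETH, this cannot be decided in time $g(d)N^{o(d)}$.
\end{theorem}

\section{Separation by two hyperplanes}\label{sec:separation}

Two hyperplanes \emph{separate} the sets $P$ and $Q$ if every closed segment from a
point of $P$ to a point of $Q$ meets at least one of them. For now we require the
separation to be \emph{strict}, meaning that no point of $P\cup Q$ lies on either
hyperplane. The other versions of the problem are treated in the remark below.

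\paragraph{Reduction.}
We take the set $P$ of Section~\ref{sec:slab} and
\[
Q=\{\,p/\norm p_1 \mid p\in P\,\}.
\]
The forms in $F$ are pairwise non-proportional, so no two points of $P$ lie on the same
ray from the origin, and $|Q|=|P|$. All list entries are positive, so $0$ and $1$ are
forbidden for every form. In particular, $P$ has a point on each coordinate axis,
namely $me_0,m^2e_1,\dots,m^2e_k$.

\begin{lemma}\label{lem:separation}
Two hyperplanes can separate $P$ and $Q$ strictly if and only if $G$ has a
$k$-clique.
\end{lemma}

\begin{proof}
If $G$ has a $k$-clique, take $y$ from Lemma~\ref{lem:slab}(a). Then $|p\cdot y|\ge2$
for $p\in P$, and $|q\cdot y|\le\norm q_1=1$ for $q\in Q$. So the two hyperplanes
$\{z\mid z\cdot y=\pm\frac32\}$ separate the sets strictly.

Conversely, let $h$ and $h'$ separate them strictly. Then
\begin{equation}\label{eq:transversal}
\text{no line $\R p$ with $p\in P$ is contained in $h$ or in $h'$.}
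\end{equation}
Let $p\in P$ and $q=p/\norm p_1$. The segments $[q,p]$ and $[-q,-p]$ of the line $\R p$
are disjoint, and both meet $h\cup h'$. By~\eqref{eq:transversal}, each hyperplane has
at most one point on this line. So each has exactly one, and that point lies on one of
the two segments. In particular $h$ misses the origin, and we can write
$h=\{z\mid z\cdot y=1\}$. For every $p\in P$, we have seen that $h$ contains a point
$\lambda p$ with $1/\norm p_1\le|\lambda|\le1$. This means that
\[
1\le|p\cdot y|\le\norm p_1 .
\]
For the points of $P$ on the axes, the upper bound says that $y\in[-1,1]^{k+1}$. The
lower bound and Lemma~\ref{lem:slab}(b) now give a $k$-clique.
\end{proof}

This proves the second result.

\begin{theorem}\label{thm:separation}
It is \textup{W[1]}-hard with respect to $d$ to decide whether two hyperplanes can
separate two given $N$-point sets in $\R^d$. Under ETH, this cannot be decided in time
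$g(d)N^{o(d)}$.
\end{theorem}

\paragraph{Remark.}
The same instance proves Theorem~\ref{thm:separation} for the other versions
in~\cite{GKR09}. One may ask in addition that $Q$, or at least one of the two sets, lie
in a single region cut out by the hyperplanes. The separation obtained from a clique
has $Q$ in one region. (Its hyperplanes are parallel, but either may be tilted
slightly.)

One may also allow \emph{weak} separation, where points can lie on the hyperplanes.
Strictness was used only for~\eqref{eq:transversal}, so it suffices to prove
\eqref{eq:transversal} without it. Suppose first that every line $\R p$, $p\in P$, lies
in $h$ or in $h'$. No hyperplane contains all the axes, so there are $i$ and $j$ with
$\R e_i\not\subset h$ and $\R e_j\not\subset h'$. Then $\R e_i\subset h'$ and
$\R e_j\subset h$. Thus $i\ne j$, say $i<j$, and no point $\alpha e_i+\beta e_j$ with
$\alpha\beta\ne0$ lies in $h\cup h'$. But $P$ contains such a point, namely
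$-e_0+m^2e_j$ if $i=0$, and $m^2(e_i+ne_j)$ otherwise. This contradiction shows that
some line $\R p$ lies in neither hyperplane. The argument with the two segments,
applied to this one line, shows that $h$ and $h'$ both miss the origin,
and~\eqref{eq:transversal} follows.

\section{Maximum-size feasible subsystem}\label{sec:subsystem}

For completeness we derive the last result as in~\cite{GKR09}. Consider the system of
all equations
\[
f(x)=a \qquad (f\in F,\ a\in A_f)
\]
in $d=k$ variables. A point satisfies at most one equation for each $f$. So it
satisfies at least $l=|F|=k+\binom k2$ equations exactly when $f(x)\in A_f$ for
all~$f$. By Lemma~\ref{lem:lists}, such a point exists if and only if $G$ has a
$k$-clique. Both $l$ and $d$ depend only on $k$, which gives:

\begin{theorem}
It is \textup{W[1]}-hard with respect to $l+d$ to decide whether at least $l$ of $N$
given linear equations in $d$ variables have a common solution.
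\end{theorem}

Now let $M$ be the number of equations, and write each as the pair $f(x)\le a$,
$f(x)\ge a$. Every point satisfies one inequality of each pair, and it satisfies both
exactly when it solves the equation. So $M+|F|$ of the $2M$ inequalities can be
satisfied together if and only if $G$ has a $k$-clique.

\begin{theorem}
It is \textup{W[1]}-hard with respect to $d$ to decide whether at least $l$ of $N$
given linear inequalities in $d$ variables have a common solution. Under ETH, this
cannot be decided in time $g(d)N^{o(d)}$.
\end{theorem}

\end{document}
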